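\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ov}{ov}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\boldsymbol{\pi}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\post}{\mathbb{P}_{\mathrm{post}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\1}{\mathbf{1}}

\title{The threshold for Gaussian multi-graph alignment:\\ a first-moment approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the all-or-nothing theorem of Vassaux and Massouli\'e for $p$ correlated Gaussian graphs on $n$ vertices: exact alignment is possible above the correlation $\sqrt{8\log n/(pn)}$, and partial alignment is intractable below it. Both statements follow from the same first-moment estimates. The lower bound on the partition function, which is the hard step of the original proof, is replaced by a one-line change of measure. The argument also shows that, below the threshold, none of the hidden permutations can be partially recovered even individually.
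\end{abstract}

\section{Introduction}

\subsection{The multi-graph alignment problem}

Suppose that we are shown several noisy copies of one network, each with its vertices shuffled. The \textbf{alignment problem} asks which vertices of the different copies belong together.

In the \textbf{Gaussian model}, the number $p\ge 2$ of copies is fixed. Let $E$ be the set of unordered pairs in $[n]=\{1,\dots,n\}$, on which the symmetric group $\Sn$ acts in the natural way. The weight vectors $(G^{(1)}_e,\dots,G^{(p)}_e)$, $e\in E$, are independent centred Gaussian vectors, with unit variances and all correlations equal to $\rho\in[0,1]$. An alignment $\bp^*$ is drawn uniformly from $\A=\{\Id\}\times\Sn^{p-1}$, independently of $G$. We observe the shuffled weights $Y$ defined by
\[
Y^{(i)}_{\pi_i^*(e)}=G^{(i)}_e\qquad(1\le i\le p,\ e\in E),
\]
and we want to estimate $\bp^*$.

\subsection{Previous works}

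For two graphs, exact alignment becomes possible at $\rho^2=4\log n/n$ \cite{Gan,WXY}. Wu, Xu and Yu \cite{WXY} showed that partial alignment fails below this value, by combining a truncated second moment with the I-MMSE formula.

Vassaux and Massouli\'e \cite{VM} found the threshold for every fixed $p$. To our knowledge, theirs is the only earlier proof for $p\ge3$. Its impossibility half computes the quenched free energy. This uses Gaussian concentration, a second moment with sharp tail asymptotics, and an inequality for maximal spanning trees. A further argument passes from balls around $\bp^*$ to arbitrary balls.

Ameen and Hajek \cite{AH1} located the detection threshold at the same value, using a truncated second moment, trace expansions and a counting bound from \cite{VM}. They also reduced the alignment converse to the two-graph case \cite{AH2}, but this reduction gives the constant $4/(p-1)$ instead of the sharp $8/p$. Even and Ganassali \cite{EG} treat growing $p$ up to constant factors, and Wang and Hu \cite{WH} obtain sharp thresholds for several databases instead of graphs.

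\subsection{Contributions}

For two permutations, let $\ov(\pi,\pi')$ be the fraction of $u\in[n]$ with $\pi(u)=\pi'(u)$. For two alignments, let $\ov(\bp,\bp')$ be the fraction of $u$ with $\pi_j(u)=\pi'_j(u)$ for all $j$. We give a new proof of the following result.

\begin{theorem}\label{main}
Let $\rho_0=\sqrt{\dfrac{8\log n}{pn}}$, and fix $\eps>0$.
\begin{enumerate}
\item[(i)] If $\rho\ge(1+\eps)\rho_0$, some estimator $\hat\bp$ satisfies $\P(\hat\bp=\bp^*)\to1$.
\item[(ii)] If $\rho\le(1-\eps)\rho_0$, every estimator $\hat\bp$ satisfies $\E[\ov(\hat\pi_j,\pi_j^*)]\to0$ for each $2\le j\le p$. In particular, $\ov(\hat\bp,\bp^*)\to0$ in probability.
\end{enumerate}
\end{theorem}

This is the main theorem of \cite{VM} (Theorem~1 there), slightly strengthened: in (ii), that theorem asserts only the conclusion about $\ov(\hat\bp,\bp^*)$. We do not discuss the separate result of \cite{VM} on Erd\H{o}s--R\'enyi graphs.

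Here is the idea, ignoring factors $n^{o(n)}$. Put $\gamma=\rho^2/\rho_0^2$. We measure the distance from an alignment to $\bp^*$ by a number $K\in[0,(p-1)n]$. There are at most $n^K$ alignments at distance $K$, and on average each has at most $n^{-\gamma K}$ times the posterior weight of $\bp^*$. Their total relative weight is therefore at most $n^{(1-\gamma)K}$. If $\gamma>1$, the truth dominates. If $\gamma<1$, a change of measure shows that all alignments together have relative weight at least $n^{(1-\gamma)(p-1)n}$. Only those with nearly maximal $K$ can supply this weight, and they have vanishing overlap with $\bp^*$.

The change of measure is the elementary half of the \emph{planting trick} \cite{AC,ZK}. Related uses in other inference problems appear in \cite{CGHWZ,MNSSZ,VY}. Our contribution is the observation that here it already matches the first moment at every $\gamma<1$. Together with the standard Lemma~\ref{replica}, this removes all the steps of \cite{VM} listed above.

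We keep from \cite{VM} the Gibbs formulation, the reduction by adding noise, and the first-moment strategy. That strategy, used for two graphs in \cite{WXY}, controls true and false edge pairs separately far from $\bp^*$ and jointly near $\bp^*$. Lemma~\ref{count} is a generating-function version of the count in \cite[Section~3.2]{VM}, with a shorter proof. No result of these papers is used without proof.

\subsection{Structure of the paper and notation}

Section~\ref{bayes} contains two general reductions, and Section~\ref{gauss} proves Theorem~\ref{main}. A standard Gaussian computation is carried out in Appendix~\ref{app}.

Asymptotic notation refers to $n\to\infty$ with $p$ and $\eps$ fixed. All error terms are deterministic and uniform over alignments. Alignments are composed coordinatewise, and $\Id$ also denotes the identity alignment.

\section{Bayesian estimation and posterior samples}\label{bayes}

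We allow estimators to use independent randomness. This changes neither statement of the theorem, since the randomness can be fixed at a value that does at least as well as the average.

Let $\xi$ be an independent standard Gaussian vector and $s\in[0,1]$. Then $\sqrt{s}\,Y+\sqrt{1-s}\,\xi$ follows the model with the same $\bp^*$ and with correlation $s\rho$. So lowering $\rho$ can only make estimation harder, and from now on we assume that
\begin{equation}\label{gamma}
\rho^2=\frac{8\gamma\log n}{pn}\qquad\text{for a fixed }\gamma>0.
\end{equation}
We have to prove (i) when $\gamma>1$ and (ii) when $\gamma<1$.

Let $\post$ be the conditional law of $\bp^*$ given $Y$. Let $\tilde\bp$ be a sample from $\post$, conditionally independent of $\bp^*$ given $Y$. For (ii), it is enough to study this one estimator.

\begin{lemma}\label{replica}
For every estimator $\hat\bp$ and every $j$, we have $\E[\ov(\hat\pi_j,\pi_j^*)]\le\E[\ov(\tilde\pi_j,\pi_j^*)]^{1/2}$.
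\end{lemma}

\begin{proof}
Take an independent uniform vertex $u$, and put $q_v=\P(\pi_j^*(u)=v\mid Y,u)$. Then
\[
\P\big(\hat\pi_j(u)=\pi_j^*(u)\big)\le\E\Big[\max_v q_v\Big]\le\E\Big[\sum_v q_v^2\Big]^{1/2}=\P\big(\tilde\pi_j(u)=\pi_j^*(u)\big)^{1/2}.\qedhere
\]
\end{proof}

\section{The Gaussian model: proof of Theorem \ref{main}}\label{gauss}

\subsection{The Gibbs measure}

The inverse covariance matrix of $(G_e^{(1)},\dots,G_e^{(p)})$ has off-diagonal entries $-\beta$ and diagonal entries $a$, where
\[
\beta=\frac{\rho}{(1-\rho)(1+(p-1)\rho)}\sim\rho,\qquad a=\frac1{1-\rho}-\beta\to1.
\]
Given $\bp^*=\bp$, the density of $Y$ is therefore $\exp(-a\|Y\|^2/2+\beta T(\bp))$ times a constant independent of $\bp$, where
\[
T(\bp)=\sum_{i<j}\sum_{e\in E}Y^{(i)}_{\pi_i(e)}Y^{(j)}_{\pi_j(e)}.
\]
Call this law $\P_{\bp}$, and let $\Q$ be the law under which the entries of $Y$ are independent $\mathcal N(0,1/a)$ variables. With $\psi=\log\E_\Q[e^{\beta T(\Id)}]$, we obtain
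\begin{equation}\label{gibbs}
\frac{d\P_{\bp}}{d\Q}=e^{\beta T(\bp)-\psi},\qquad
\post(\bp)=\frac{e^{\beta T(\bp)-\psi}}{|\A|\,Z},\qquad
Z=\frac1{|\A|}\sum_{\bp\in\A}e^{\beta T(\bp)-\psi}.
\end{equation}
With this normalisation, the partition function $Z$ is the density of the law of $Y$ with respect to $\Q$.

We compare each alignment $\bp^*\bs$, for $\bs\in\A$, with the truth. Put $\sigma_{ij}=\sigma_j\sigma_i^{-1}$, and let $E_{ij}$ be the set of edges containing a vertex moved by $\sigma_{ij}$. We have $T(\bp^*\bs)=\sum_{i<j}\sum_{e\in E} G^{(i)}_eG^{(j)}_{\sigma_{ij}(e)}$, and $\sigma_{ij}$ fixes every edge outside $E_{ij}$. Hence
\begin{equation}\label{split}
\Delta(\bs):=T(\bp^*\bs)-T(\bp^*)
=\underbrace{\sum_{i<j}\sum_{e\in E_{ij}}G^{(i)}_eG^{(j)}_{\sigma_{ij}(e)}}_{W(\bs)}
-\underbrace{\sum_{i<j}\sum_{e\in E_{ij}}G^{(i)}_eG^{(j)}_{e}}_{D(\bs)}.
\end{equation}

\subsection{Counting alignments}

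Let $k_{ij}=k_{ji}$ be the number of vertices moved by $\sigma_{ij}$, and define
\[
K=K(\bs)=\frac2p\sum_{i<j}k_{ij}\in[0,(p-1)n],\qquad m=m(\bs)=\sum_{i<j}|E_{ij}|.
\]
The number $|E_{ij}|=k_{ij}(n-k_{ij})+\binom{k_{ij}}2$ is at least $k_{ij}(n-1)/2$. Since $k_{ij}\le pK$, it is also at least $k_{ij}(n-pK)$. Summing over $i<j$ and using \eqref{gamma} gives
\begin{equation}\label{edges}
\frac{\rho^2m}2\ge\gamma\Big(1-\frac1n\Big)K\log n,
\qquad
\frac{\rho^2m}4\ge\gamma\Big(1-\frac{pK}n\Big)K\log n.
\end{equation}

\begin{lemma}\label{count}
For every $z>0$, we have $\displaystyle\sum_{\bs\in\A}z^{K(\bs)}\le\Big(\sum_{k=0}^n(nz)^k\Big)^{p-1}$.
\end{lemma}

\begin{proof}
The number $K$ is the average of the $p$ numbers $K_i=\sum_{j\ne i}k_{ij}$, so $z^K\le\frac1p\sum_i z^{K_i}$ by convexity. For each $i$, the map $\bs\mapsto(\sigma_{ij})_{j\ne i}$ is a bijection from $\A$ to $\Sn^{p-1}$. At most $\binom nk k!\le n^k$ permutations move exactly $k$ vertices. Thus each sum $\sum_{\bs}z^{K_i}$ satisfies the stated bound.
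\end{proof}

\subsection{The annealed bounds}

We need one standard fact about Gaussian quadratic forms, proved in Appendix~\ref{app}. It applies both to $G$ and to $Y$ under $\Q$.

\begin{lemma}\label{mgf}
Let $g$ be a centred Gaussian vector whose covariance matrix satisfies $\|\Sigma-I\|_{\mathrm{op}}\to0$. Let $X$ be a sum of $N$ terms $\pm g_xg_y$ over distinct unordered pairs $x\ne y$, in which each coordinate occurs at most $2p$ times. If $t\to0$ then, uniformly over such sums,
\[
\log\E\big[e^{t(X-\E[X])}\big]=(1+o(1))\,\frac{t^2N}2.
\]
\end{lemma}

Let $\cC$ be the event that
\[
\Big|\sum_{e\in E:\ e\cap S\ne\emptyset}\big(G^{(i)}_eG^{(j)}_e-\rho\big)\Big|\le2n^{3/2}
\qquad\text{for all }i<j\text{ and all }S\subseteq[n].
\]
Each sum has at most $n^2/2$ terms. By Lemma~\ref{mgf} with $t=\pm2/\sqrt n$ and Markov's inequality, each condition fails with probability at most $2e^{-4n+n+o(n)}$. There are at most $p^22^n$ conditions, so $\P(\cC)\to1$.

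\begin{proposition}\label{annealed}
Uniformly over $\bs\in\A$,
\begin{align}
\E\big[e^{\beta\Delta(\bs)}\1_{\cC}\big]&\le n^{-\gamma K+o(n)},\label{far}\\
\E\big[e^{\beta\Delta(\bs)/2}\big]&\le n^{-(\gamma-o(1))(1-pK/n)K}.\label{near}
\end{align}
\end{proposition}

\begin{proof}
In \eqref{split}, each of $W$ and $D$ is a sum of $m$ distinct products, in which every coordinate of $G$ occurs at most $p-1$ times. We have $\E[D]=\rho m$. A term of $W$ has mean $\rho$ if $\sigma_{ij}$ swaps the endpoints of $e$, and mean $0$ otherwise. At most $k_{ij}/2\le|E_{ij}|/(n-1)$ edges are swapped, so $0\le\E[W]\le\rho m/(n-1)$.

On $\cC$ we have $D\ge\rho m-p^2n^{3/2}$. Applying Lemma~\ref{mgf} to $W$ gives
\[
\log\E\big[e^{\beta\Delta}\1_{\cC}\big]
\le\log\E\big[e^{\beta W}\big]-\beta\rho m+\beta p^2n^{3/2}
=-(1+o(1))\frac{\rho^2m}2+O\big(n\sqrt{\log n}\big).
\]
We can also apply Lemma~\ref{mgf} to $W-D$, which has at most $2m$ terms after cancellation:
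\[
\log\E\big[e^{\beta\Delta/2}\big]
\le\frac\beta2\big(\E[W]-\rho m\big)+(1+o(1))\frac{\beta^2m}4
=-(1+o(1))\frac{\rho^2m}4.
\]
The two claims follow from the two inequalities in \eqref{edges}.
\end{proof}

\subsection{The two sides of the threshold}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\gamma>1$, and let $\hat\bp$ maximise $T$. Fix $\delta>0$ and $c$ with $1<c<\gamma(1-p\delta)$. For large $n$, Markov's inequality gives
\[
\P\big(\{\Delta(\bs)\ge0\}\cap\cC\big)\le n^{-cK(\bs)}\qquad\text{for all }\bs\in\A,
\]
by \eqref{near} when $K\le\delta n$ and by \eqref{far} when $K>\delta n$. We sum over $\bs\ne\Id$ using Lemma~\ref{count}, in which the identity contributes $1$:
\[
\P(\hat\bp\ne\bp^*)\le\P(\cC^c)+\big(1-n^{1-c}\big)^{-(p-1)}-1\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\gamma<1$. Since $Z$ is the density of the law of $Y$ with respect to $\Q$,
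\[
\P(Z<1/n)=\E_\Q\big[Z\,\1_{Z<1/n}\big]\le1/n.
\]
So the event $\cC'=\cC\cap\{Z\ge1/n\}$ has probability tending to $1$.

Put $M=\binom p2\binom n2$, so that $\rho^2M/2=\gamma(p-1)(n-1)\log n$. Lemma~\ref{mgf} under $\Q$ gives $\psi=(1+o(1))\rho^2M/2$. On $\cC$, the choice $S=[n]$ gives $\beta T(\bp^*)\le(1+o(1))\rho^2M$. Since $|\A|=n^{(p-1)n+o(n)}$, it follows from \eqref{gibbs} that
\[
\post(\bp^*)\le n^{-(1-\gamma)(p-1)n+o(n)}\qquad\text{on }\cC'.
\]
Now $\post(\bp^*\bs)=\post(\bp^*)\,e^{\beta\Delta(\bs)}$, so \eqref{far} yields
\begin{equation}\label{last}
\E\big[\post(\bp^*\bs)\1_{\cC'}\big]\le n^{-K}\cdot n^{-(1-\gamma)((p-1)n-K)+o(n)}.
\end{equation}

Fix $j\ge2$ and $\delta>0$. If $\ov(\pi^*_j\sigma_j,\pi_j^*)\ge\delta$, then $\sigma_{1j}=\sigma_j$ has at least $\delta n$ fixed points, and so
\[
(p-1)n-K=\frac2p\sum_{i<l}(n-k_{il})\ge\frac{2\delta n}p.
\]
We sum \eqref{last} over these $\bs$, using Lemma~\ref{count} with $z=1/n$:
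\[
\P\big(\ov(\tilde\pi_j,\pi_j^*)\ge\delta\big)\le1-\P(\cC')+(n+1)^{p-1}\,n^{-2(1-\gamma)\delta n/p+o(n)}\longrightarrow0.
\]
As $\delta$ is arbitrary and overlaps are at most $1$, we get $\E[\ov(\tilde\pi_j,\pi_j^*)]\to0$. Lemma~\ref{replica} extends this to every estimator. The last assertion follows from $\ov(\hat\bp,\bp^*)\le\ov(\hat\pi_2,\pi_2^*)$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{mgf}}\label{app}

Write $X=\frac12g^{\mathsf T}Ag$, where $A$ is symmetric with zero diagonal and entries in $\{-1,0,1\}$. Its Frobenius norm satisfies $\|A\|_F^2=2N$. Each row has at most $2p$ nonzero entries, so $\|A\|_{\mathrm{op}}\le2p$. The spectrum of $\Sigma$ tends to $1$, so the eigenvalues $\lambda_r$ of $\Sigma^{1/2}A\Sigma^{1/2}$ are uniformly bounded, and
\[
\sum_r\lambda_r^2=\|\Sigma^{1/2}A\Sigma^{1/2}\|_F^2=(1+o(1))\,2N.
\]
By diagonalisation, $X$ has the law of $\frac12\sum_r\lambda_r\xi_r^2$ with independent standard Gaussian variables $\xi_r$. Therefore
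\[
\log\E\big[e^{t(X-\E[X])}\big]=-\frac12\sum_r\big(\log(1-t\lambda_r)+t\lambda_r\big)=(1+O(|t|))\,\frac{t^2}4\sum_r\lambda_r^2,
\]
which proves the lemma. \qed

\end{document}
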